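\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Morita Enveloping Actions beyond Locally Compact Groups}
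\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadie proved that a partial action of a locally compact group on a $C^*$-algebra has a Morita enveloping action, unique up to Morita equivalence. We study this theorem for arbitrary topological groups. Uniqueness always holds, and existence is equivalent to the presence of enough continuous positive definite functions of the partial action. We deduce existence for all subgroups of products of locally compact groups, all non-archimedean groups and all nuclear spaces.

Existence fails in general. The theorem holds for the additive group of a metrizable locally convex space if and only if the space is nuclear. It holds for a subgroup of a Banach--Lie group if and only if the closure of the subgroup is locally compact; otherwise it already fails on a commutative $C^*$-algebra.
\end{abstract}
\maketitle
\tableofcontents

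\section{Introduction}

The basic examples of partial actions on $C^*$-algebras \cite{Ex97,Ex17} are the restrictions of global actions to ideals. Not every partial action has this form. However, the main theorem of \cite{Ab} (Theorem 7.3 and Proposition 7.6) says that every partial action of a locally compact group is Morita equivalent to such a restriction. The global action generated by the ideal, called the Morita enveloping action, is unique up to Morita equivalence. This theorem was extended to Fell bundles over locally compact groups in \cite{ABF}, and there is a related stabilization theorem for saturated Fell bundles over locally compact groupoids \cite{IKSW}. All these constructions integrate against a Haar measure or a Haar system.

The statement of the theorem, on the other hand, makes sense for every topological group. Two neighboring problems have been solved in that generality. Partial actions on topological spaces always have enveloping actions \cite[Section 2]{Ab}. Ferraro \cite{Fe} characterized the partial actions on $C^*$-algebras and on Hilbert bimodules that have an enveloping action in the strict sense. We know of no earlier treatment of the existence of Morita enveloping actions without local compactness, which is the subject of this paper. Let us say that a topological group has the \emph{enveloping property} if each of its partial actions on a $C^*$-algebra has a Morita enveloping action.

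In Section \ref{sec:gen} the group is arbitrary. We prove that the Morita enveloping action is unique whenever it exists, and we give a necessary and sufficient condition for its existence (Theorem \ref{thm:main}). The argument builds on Ferraro's criterion.

In Section \ref{sec:small} we show that a group has the enveloping property as soon as it has continuous positive definite functions with arbitrarily small supports (Theorem \ref{thm:small}). This contains the existence theorem of \cite{Ab}. It also covers non-archimedean groups, subgroups of products of locally compact groups, and nuclear spaces.

The rest of the paper shows that some hypothesis on the group is needed. Section \ref{sec:test} attaches two partial actions to each left invariant pseudometric. With the first one we prove in Section \ref{sec:lcs} that a metrizable locally convex space has the enveloping property exactly when it is nuclear (Theorem \ref{thm:lcs}). With the second one, which acts on a commutative algebra, we prove in Section \ref{sec:lie} that a subgroup of a Banach--Lie group has the property exactly when its closure is locally compact (Corollary \ref{cor:lie}). The latter obstruction passes to larger groups, such as the unitary group of $\ell^2$ with the strong topology.

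Thus the sufficient condition of Theorem \ref{thm:small} is also necessary in these two classes of groups. We do not decide whether it is necessary for all topological groups. Crossed products and Takai duality, which require a Haar measure, are not considered.

\section{Morita enveloping actions: the general case}\label{sec:gen}

We first rephrase continuity and recall when a partial action has an enveloping action. Then we pass to Hilbert modules and prove the general theorem. Throughout, $G$ is a Hausdorff topological group, ideals are closed and two-sided, and inner products are linear in the second variable.

\subsection{Partial actions: basic facts}
We use the definitions of \cite{Ab}. A set theoretic partial action $\al$ of $G$ on a $C^*$-algebra $A$ consists of ideals $D_t$ and isomorphisms $\al_t:D_{t^{-1}}\to D_t$ such that $\al_e=id_A$ and $\al_{st}$ extends $\al_s\al_t$. It is a \emph{partial action} if it is continuous, which means two things: $\{t:D_t\cap U\ne\emptyset\}$ is open for every open $U\subseteq A$, and $(t,a)\mapsto\al_t(a)$ is continuous on its domain. A continuous action $\beta$ on $B$ is an \emph{enveloping action} of $\al$ if $A$ is an ideal of $B$, $D_t=A\cap\beta_t(A)$, $\beta_t$ extends $\al_t$, and the $\beta_t(A)$ span a dense subspace of $B$. Enveloping actions are unique up to isomorphism, by \cite[Theorem 3.8]{Ab} applied to $G$ made discrete.

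An \emph{$\al$-module} is a right Hilbert $A$-module $F$ with a partial action $\ga$ by linear bijections $\ga_t:F_{t^{-1}}\to F_t$, where $F_t=FD_t$, such that $\pr{\ga_tx}{\ga_ty}=\al_t(\pr xy)$ and $\ga$ is continuous in the same sense. It induces a set theoretic partial action $\ga^l$ on $\mk(F)$, with ideals $\mk(F_t)$ and $\ga^l_t(\theta_{x,y})=\theta_{\ga_tx,\ga_ty}$ \cite[Proposition 5.7]{Ab}. Here $\theta_{x,y}z=x\pr yz$. A \emph{Morita enveloping action} of $\al$ is an enveloping action of $\ga^l$ for some full $\al$-module $(F,\ga)$.

\begin{lem}\label{lem:cont}
Let $\al$ and $(F,\ga)$ be as above, without assuming continuity; for instance $(F,\ga)=(A,\al)$. Put
\[\Delta_x(t)=\inf\{\norm{y-x}+\norm{\ga_t(y)-x}:\ y\in F_{t^{-1}}\}.\]
Then $\ga$ is continuous if and only if $\lim_{t\to e}\Delta_x(t)=0$ for all $x$ in a total subset of $F$.
\end{lem}
\begin{proof}
Necessity is clear. Since $x\mapsto\Delta_x(t)$ is a seminorm bounded by $2\norm x$, the condition extends to all $x\in F$. Let $x\in F_{t^{-1}}$, $z=\ga_t(x)$ and $\ep>0$. Take a contraction $u\in D_t$ with $\norm{zu-z}<\ep$. For $s$ near $e$ there is $y\in F_{s^{-1}}$ with $\norm{y-z}+\norm{\ga_s(y)-z}<\ep$. Then $yu\in F_{s^{-1}}\cap F_t$, $\norm{yu-z}<2\ep$ and $\norm{\ga_s(yu)-z}<4\ep$. As $\ga_s(yu)\in F_{st}$, the family $(F_t)$ is continuous. Moreover $\ga_{st}$ is an isometry that sends $\ga_t^{-1}(yu)$ to $\ga_s(yu)$. Hence $\norm{\ga_{st}(x')-z}\le\norm{x'-x}+6\ep$ for all $x'\in F_{(st)^{-1}}$.
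\end{proof}

It follows that direct sums of $\al$-modules are $\al$-modules. Applying the lemma to the operators $\theta_{x,y}$, we also see that $\ga^l$ is continuous for every $\al$-module.

Let $p_t$ be the unit of $D_t^{**}\subseteq A^{**}$, so that $D_t=A\cap p_tA^{**}$. We extend $\al_t$ to an endomorphism of $A^{**}$ by $\al_t(x)=\al_t^{**}(p_{t^{-1}}x)$. The axioms of a partial action give
\begin{equation}\label{e:rules}
\al_t(1)=p_t,\qquad \al_s(\al_t(x))=p_s\al_{st}(x),\qquad D_s\,\al_s(D_r)\subseteq D_s\cap D_{sr}.
\end{equation}
The next result is due to Ferraro \cite{Fe}. We include a proof in the present notation.

\begin{prop}\label{prop:fe}
A partial action $\al$ has an enveloping action $\beta$ if and only if $\al_t(A)A\subseteq A$ for all $t\in G$. In this case $\beta_t(a)b=\al_t(a)b$ for $a,b\in A$.
\end{prop}
\begin{proof}
If $\beta$ exists, then $\beta_t(a)b\in D_t$ and $c\beta_t(a)b=c\al_t(a)b$ for all $c\in D_t$. So $\al_t(a)b=\beta_t(a)b\in A$. Conversely, define $\iota:A^{**}\to\ell^\infty(G,A^{**})$ by $\iota(x)(r)=\al_{r^{-1}}(x)$, and let $\beta_t(g)(r)=g(t^{-1}r)$. By \eqref{e:rules}, $\beta_t(\iota a)\iota(b)=\iota(\al_t(a)b)$ for $a,b\in A$, and $\beta_t\iota=\iota\al_t$ on $D_{t^{-1}}$. So the closed span of the $\beta_t(\iota A)$ is a $C^*$-algebra in which $\iota A\cong A$ is an ideal, and $\iota A\cap\beta_t(\iota A)=\iota D_t$. The action on it is continuous because $\norm{\beta_t(\iota a)-\iota a}\le\Delta_a(t)$.
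\end{proof}

\subsection{Coefficients and positive definite functions}
Let $x,y$ belong to an $\al$-module. The map $c\mapsto\pr x{\ga_t(y\al_{t^{-1}}(c))}$ is a left centralizer of $D_t$. Hence there is a unique $[x,y]_t\in p_tA^{**}$, of norm at most $\norm x\norm y$, such that
\[ [x,y]_t\,\al_t(d)=\pr x{\ga_t(yd)},\qquad d\in D_{t^{-1}}.\]
We call these elements the \emph{coefficients} of the module.

\begin{prop}\label{prop:coef}
The partial action $\ga^l$ has an enveloping action if and only if all the coefficients of $(F,\ga)$ lie in $A$. In this case the maps $t\mapsto[x,y]_t$ are continuous, and
\begin{equation}\label{e:theta}
\ga_t^l(\theta_{x,x'})\,\theta_{y,y'}=\theta_{\ga_t(x\al_{t^{-1}}(m^*)),\,y'},\qquad\text{where } m=[y,x']_t .
\end{equation}
\end{prop}
\begin{proof}
Suppose that the coefficients lie in $A$. Both sides of \eqref{e:theta} belong to $\mk(F_t)^{**}$. When multiplied on the left by $\ga_t^l(\theta_{z,z'})$, with $z,z'\in F_{t^{-1}}$, both give $\theta_{\ga_t(z)\al_t(\pr{z'}x)m^*,\,y'}$. This proves \eqref{e:theta}, and Proposition \ref{prop:fe} provides the enveloping action.

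Conversely, let $\beta$ be an enveloping action of $\ga^l$. Write $x=kx_0$ and $y=ly_0$ with $k,l\in\mk(F)$. For $z\in F_{t^{-1}}=\mk(F_{t^{-1}})F_{t^{-1}}$ we have $\ga_t(\beta_{t^{-1}}(k^*)z)=k^*\ga_t(z)$. Taking $z=yd$ we obtain
\[ [x,y]_t=\pr{x_0}{\ga_t(\beta_{t^{-1}}(k^*)\,l\,y_0)}.\]
The right side makes sense because $\beta_{t^{-1}}(k^*)l\in\mk(F_{t^{-1}})$. It lies in $A$ and is continuous in $t$.
\end{proof}

For global actions, the following notion and the module constructed from it below go back to \cite{AD}.

\begin{df}
A \emph{positive definite function of $\al$} is a map $\vp:G\to A$ such that $\vp(t)\in D_t$ for all $t$, and the matrix $\big(\al_{s_i}(\vp(s_i^{-1}s_j))\big)_{i,j}$ is positive in $M_n(A^{**})$ for all $s_1,\dots,s_n\in G$.
\end{df}

\begin{lem}\label{lem:pd}
If the coefficients of $(F,\ga)$ lie in $A$ and $x\in F$, then $\vp(t)=[x,x]_t$ is a continuous positive definite function of $\al$, and $\vp(e)=\pr xx$.
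\end{lem}
\begin{proof}
Only positivity remains to be shown. For $c_i\in D_{s_i}$ put $x_i=\ga_{s_i}(x\al_{s_i^{-1}}(c_i))$. We claim that $\pr{x_i}{x_j}=c_i^*\al_{s_i}(\vp(s_i^{-1}s_j))c_j$. Both sides lie in $D_{s_i}\cap D_{s_j}$ and are right $A$-linear in $c_j$, so we may assume that $c_j\in D_{s_i}\cap D_{s_j}$. Then $x_j=\ga_{s_i}\ga_{s_i^{-1}s_j}(x\al_{s_j^{-1}}(c_j))$, and the claim follows from the definition of the coefficients. Thus $\sum_{i,j}c_i^*\al_{s_i}(\vp(s_i^{-1}s_j))c_j\ge0$. The $(i,j)$ entry of the matrix lies in $p_{s_i}p_{s_j}A^{**}$, so the matrix is positive by Kaplansky's density theorem.
\end{proof}

\begin{lem}\label{lem:gns}
Let $\vp$ be a positive definite function of $\al$ that is continuous at $e$. There is an $\al$-module $F_\vp$ with coefficients in $A$ such that $\vp(e)$ lies in the closed span of $\pr{F_\vp}{F_\vp}$.
\end{lem}
\begin{proof}
In the algebraic direct sum $\bigoplus_sD_s$, write $s\otimes c$ for the element $c$ of the summand $D_s$. Put
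\[(s\otimes c)a=s\otimes ca,\qquad\pr{s\otimes c}{r\otimes c'}=c^*\al_s(\vp(s^{-1}r))c'.\]
This is a positive semidefinite form, with values in $A$ by \eqref{e:rules}. Let $F=F_\vp$ be the Hausdorff completion. Taking $s=r=e$ gives the assertion about $\vp(e)$. The submodule $F_t$ is the closed span of the $s\otimes c$ with $c\in D_s\cap D_t$. Define
\[\ga_t(s\otimes c)=ts\otimes\al_t(c),\qquad c\in D_s\cap D_{t^{-1}}.\]
By \eqref{e:rules}, $\pr{\ga_tx}{\ga_ty}=\al_t(\pr xy)$ on these generators. So $\ga_t$ extends to an isometry of $F_{t^{-1}}$ onto $F_t$. The domain of $\ga_s\ga_t$ is then $F(D_{t^{-1}}\cap D_{(st)^{-1}})$, and $\ga_s\ga_t=\ga_{st}$ on its generators.

To prove continuity, let $c=c'c''$ with $c',c''\in D_s$. Choose $c'_t\in D_{t^{-1}}$ tending to $c'$ as $t\to e$, and put $c_t=c'_tc''$. Then $c_t\to c$, $\al_t(c_t)\to c$ and $s\otimes c_t\to s\otimes c$. The inner product of $\ga_t(s\otimes c_t)-s\otimes c$ with itself is
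\[\al_t\big(c_t^*\al_s(\vp(e))c_t\big)+c^*\al_s(\vp(e))c-2\re\big(c^*\al_s(\vp(s^{-1}ts))\al_t(c_t)\big),\]
which tends to $0$. So Lemma \ref{lem:cont} applies.

Finally, $[s\otimes c,r\otimes c']_t=c^*\al_s(\vp(s^{-1}tr))\,\al_t(c')$. By \eqref{e:rules}, $c^*\al_s(\vp(s^{-1}tr))\in D_{tr}$ and $\al_t(c')\in p_t\al_{tr}(D_{r^{-1}})$, so the product lies in $D_t$. By density, all the coefficients lie in $A$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{thm}\label{thm:main}
Let $\al$ be a partial action of a topological group $G$ on a $C^*$-algebra $A$.
\begin{enumerate}
\item $\al$ has a Morita enveloping action if and only if the elements $\vp(e)$, where $\vp$ runs over the continuous positive definite functions of $\al$, generate $A$ as an ideal. The same is true with continuity at $e$ in place of continuity.
\item Any two Morita enveloping actions of $\al$ are Morita equivalent as continuous actions of $G$.
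\end{enumerate}
\end{thm}
\begin{proof}
(1) Necessity follows from Proposition \ref{prop:coef} and Lemma \ref{lem:pd}. Conversely, if the $\vp(e)$ generate $A$, then $\bigoplus_\vp F_\vp$ is a full $\al$-module. Its coefficients lie in $A$, since those between different summands vanish. Now apply Proposition \ref{prop:coef}.

(2) Let $\beta^1,\beta^2$ be Morita enveloping actions, coming from full $\al$-modules $F^1,F^2$. The coefficients of $F^1\oplus F^2$ lie in $A$, so the partial action on $\mk(F^1\oplus F^2)$ has an enveloping action $\lambda$. Let $L^{ij}$ be the closed span of the $\lambda_t(\theta_{x,y})$ with $t\in G$, $x\in F^i$, $y\in F^j$. These spaces are invariant, and $(L^{ij})^*=L^{ji}$. By \eqref{e:theta} and Proposition \ref{prop:fe},
\[L^{ij}L^{jk}\subseteq L^{ik},\qquad \lambda_t(\mk(F^i))\,\mk(F^i)\subseteq\mk(F^i_t).\]
Hence $\lambda|_{L^{ii}}$ is an enveloping action of the partial action on $\mk(F^i)$, and so it is isomorphic to $\beta^i$. Since $F^1$ and $F^2$ are full, $L^{12}L^{21}$ is total in $L^{11}$ and $L^{21}L^{12}$ is total in $L^{22}$. Thus $L^{12}$, with the continuous action $\lambda$, is the required equivalence bimodule.
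\end{proof}

\section{Groups with small positive definite functions}\label{sec:small}

We now isolate a consequence of the Haar measure that suffices for existence, and we verify it for several classes of groups that are not locally compact.

\begin{df}
We say that $G$ has \emph{small positive definite functions} if for every neighborhood $V$ of $e$ there is a continuous positive definite $\psi:G\to\mathbb C$ with $\psi(e)=1$ that vanishes outside $V$.
\end{df}

\begin{thm}\label{thm:small}
If $G$ has small positive definite functions, then every partial action of $G$ on a $C^*$-algebra has a Morita enveloping action, unique up to Morita equivalence.
\end{thm}
\begin{proof}
Let $a\in A_+$, $\ep>0$ and $b=(a-\ep)_+$. There is a symmetric neighborhood $V$ of $e$ such that $\dist(a,D_t)<\ep$ for $t\in V$. Then $b\in D_t$ for $t\in V$. Take $\psi$ as in the definition and put $\vp(t)=\psi(t)\,b\,\al_t(b)$. By \eqref{e:rules}, $\vp(t)\in D_t$ for all $t$, and
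\[\al_s(\vp(s^{-1}t))=\psi(s^{-1}t)\,\al_s(b)\al_t(b).\]
So the matrices of $\vp$ are Schur products of a positive scalar matrix with a positive matrix, and they are positive. Also $\vp$ is continuous at $e$, and $\vp(e)=b^2$. These elements generate $A$, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{ex}\label{ex:small}
Locally compact groups have small positive definite functions: use the coefficients of the regular representation at vectors of small support. So do non-archimedean groups, that is, groups with a base at $e$ of open subgroups: use the indicator functions of these subgroups. The property passes to subgroups, by restriction, and to arbitrary products, by multiplying finitely many functions of the coordinates. Hence Theorem \ref{thm:small} applies to all pro-Lie groups, to all automorphism groups of countable structures, and to all subgroups of products of such groups and locally compact groups.
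\end{ex}

\begin{prop}\label{prop:nuc}
The additive group of a nuclear locally convex space has small positive definite functions.
\end{prop}
\begin{proof}
Every neighborhood of $0$ contains a set $\{p<1\}$, with $p$ a continuous Hilbertian seminorm. There is a continuous Hilbertian seminorm $q\ge p$ such that the canonical map between the associated real Hilbert spaces has Hilbert--Schmidt norm less than $1$. Its singular value decomposition gives linear functionals $\ell_n$ and numbers $c_n$ with
\[\sum\ell_n(x)^2\le q(x)^2,\qquad p(x)^2=\sum c_n^2\ell_n(x)^2,\qquad\sum c_n^2<1.\]
Let $\psi_0:\R\to[0,1]$ be smooth, positive definite and zero outside $(-1,1)$, with $\psi_0(0)=1$. Then $1-\psi_0(u)\le Cu^2$ for some $C$. The function $\psi(x)=\prod_n\psi_0(\ell_n(x))$ is positive definite, and it is continuous because $1-\psi\le Cq^2$. If $\psi(x)\neq0$, then $|\ell_n(x)|<1$ for all $n$, so $p(x)<1$.
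\end{proof}

\section{Partial actions associated with a pseudometric}\label{sec:test}

In this section we construct the partial actions on which the enveloping property will be tested.

Let $d$ be a continuous left invariant pseudometric on $G$. Let $\mU$ be the universal unital $C^*$-algebra generated by elements $a_s$, $s\in G$, subject to
\[0\le a_s\le1,\qquad\norm{a_s-a_t}\le d(s,t),\]
or else the universal commutative one. The formula $\sigma_t(a_s)=a_{ts}$ defines a continuous action of $G$ on $\mU$. Let $I_s$ be the ideal generated by $a_s$. A \emph{chain} from $s$ to $t$ is a finite sequence $s=s_0,\dots,s_n=t$ with $d(s_{i-1},s_i)<1$ for all $i$. Let $D_t$ be the closed span of the ideals $I_{s_0}\cap\dots\cap I_{s_n}$, taken over all chains from $e$ to $t$. Put $A=D_e=I_e$.

Translating, reversing and concatenating chains, we get $\sigma_t(D_{t^{-1}})=D_t$ and $D_t\cap\sigma_t(D_r)\subseteq D_{tr}$. Hence the maps $\al_t=\sigma_t|_{D_{t^{-1}}}$ form a set theoretic partial action on $A$. It is continuous by Lemma \ref{lem:cont}. Indeed, if $b,b'\in A$ and $d(e,t)<1$, then $b\sigma_{t^{-1}}(b')$ lies in $D_{t^{-1}}$, and both this element and its image under $\al_t$ tend to $bb'$ as $t\to e$. We denote this partial action by $\al^d$ in the first case and by $\al^d_{\rm com}$ in the commutative case. If $G$ is separable, so is $A$.

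A \emph{field} is a map $h$ from $G$ to the positive contractions of some $M_n(\mathbb C)$ such that $\norm{h(s)-h(t)}\le d(s,t)$. In the commutative case we only allow $n=1$. A field defines a representation $\pi_h$ of $\mU$ by $\pi_h(a_s)=h(s)$. Given a positive definite function $\vp$ of the partial action, put
\[K_h(s,t)=\pi_h\big(\sigma_s(\vp(s^{-1}t))\big).\]
This construction commutes with direct sums and with conjugation by a constant unitary. Moreover
\begin{equation}\label{e:K}
K_h(rs,rt)=K_{h(r\,\cdot)}(s,t),\qquad\norm{K_h(s,t)-K_h(s,s)}\le\norm{\vp(s^{-1}t)-\vp(e)}.
\end{equation}

\begin{lem}\label{lem:K}
\begin{enumerate}
\item Each $K_h$ is a positive definite kernel on $G$.
\item Given $s,t\in G$ and $\eta>0$, there is a finite set $Z\subseteq G$ such that $\norm{K_h(s,t)-K_{h'}(s,t)}<\eta$ whenever the fields $h$ and $h'$ agree on $Z$.
\item Given $t\in G$ and $\eta>0$, there is a finite set $Z\subseteq G$ with the following property. If $h$ is a scalar field and $|K_h(s,st)|\ge\eta$, then there is a chain $(u_i)$ in $Z$ from $e$ to $t$ with $h(su_i)>0$ for all $i$.
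\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to show that $\pi\sigma_s(\vp(s^{-1}t))$ is a positive definite kernel for each irreducible representation $\pi$ of $\mU$. Let $O=\{s:\pi(I_s)\neq0\}$. As $\ker\pi$ is prime, $\pi\sigma_s(D_{s^{-1}t})\ne0$ if and only if $s$ and $t$ are joined by a chain in $O$. So the kernel is block diagonal, and we may restrict it to one chain component of $O$. Replacing $\pi$ by some $\pi\sigma_r$, we may assume that this component contains $e$. For $s$ in it, $\pi|_{D_s}$ is nondegenerate. Since $c\,\al_s(x)=c\,\sigma_s(x)$ for $c\in D_s$ and $x\in A$, the normal extension of $\pi|_A$ sends $\al_s(x)$ to $\pi\sigma_s(x)$. Now use that $\vp$ is positive definite.

(2) Approximate $\sigma_s(\vp(s^{-1}t))$ by a polynomial in finitely many generators.

(3) Approximate $\vp(t)$ by a sum of elements of the ideals of finitely many chains from $e$ to $t$, and let $Z$ be the union of these chains. The character $\pi_h\sigma_s$ vanishes on $I_u$ when $h(su)=0$.
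\end{proof}

\section{Morita enveloping actions: the locally convex case}\label{sec:lcs}

Here $G$ is the additive group of a real metrizable locally convex space of infinite dimension. Our aim is a converse of Proposition \ref{prop:nuc}. We first extract from the enveloping property a scalar positive definite function whose translates along separated sets are close to orthogonal. Then we turn this into an estimate of volumes.

\subsection{Almost orthogonal translates}
The next proof rests on the fact that a uniform superposition of many disjoint modifications of a function is hard to distinguish from the function itself. This idea comes from the lower bound for quantum search \cite{BBBV}.

\begin{prop}\label{prop:orth}
Suppose that $G$ has the enveloping property, and let $p$ be a continuous seminorm. There are a continuous positive definite $\psi:G\to\mathbb C$ with $\psi(0)=1$, and constants $\La\ge1$ and $\rho>0$, with the following property. If $S\subseteq G$ is finite, $p(x-y)>\rho$ for distinct $x,y\in S$, and $T$ is a matrix indexed by $S$ with $0\le T\le1$, then
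\begin{equation}\label{e:orth}
\Big(\sum_{x,y\in S}T_{xy}\psi(y-x)\Big)^{1/2}\le(\La\tr T)^{1/2}+\tfrac14|S|^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
Let $d(s,t)=p(s-t)+d_0(s,t)$, where $d_0$ is an invariant metric defining the topology, and consider $\al^d$. The constant field $1$ gives a $\sigma$-invariant character $\pi_1$ that is nonzero on $A$. By Theorem \ref{thm:main} there is a continuous positive definite function $\vp$ of $\al^d$ with $\pi_1(\vp(0))=1$. Put $\psi=\pi_1\circ\vp$ and $\La=\norm{\vp(0)}$. Then $K_1(s,t)=\psi(t-s)$, so $\psi$ is positive definite.

Let $W$ be a symmetric neighborhood of $0$ on which $\norm{\vp(t)-\vp(0)}\le1/32$. Since $G$ has infinite dimension, $W$ is not totally bounded. So there is $\ep>0$ such that for every finite $Z\subseteq G$ some $v\in W$ satisfies $d(v+Z,Z)\ge\ep$. Choose an integer $N$ with $\pi\sqrt{2/N}\le\ep/2$, and put $\rho=12N$.

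Given $S$, let $r(s)=\min_{x\in S}p(s-x)$. Let $\chi:[0,\infty)\to[0,1]$ be $0$ on $[0,1]$, $1$ on $[3,\infty)$, and affine in between. Define
\[h_j(s)=\chi(|r(s)-6j|),\qquad j=1,\dots,N.\]
These functions are $\frac12$-Lipschitz, and at each point at most one of them differs from $1$. Let $x\neq y$ in $S$. Any chain from $x$ to $y$ contains a point $s$ with $6j-1\le p(s-x)<6j$. There $r(s)=p(s-x)$, and so $h_j(s)=0$. By Lemma \ref{lem:K}(3), $K_{h_j}(x,y)=0$.

Consider the field $h^0=\operatorname{diag}(1,h_1,\dots,h_N)$ on $\mathbb C^{N+1}$, with standard basis $b_0,\dots,b_N$. Let $b=N^{-1/2}(b_1+\dots+b_N)$, and let $P$ be the projection onto the line through $b-b_0$. The unitary $U=e^{i\pi P}=1-2P$ exchanges $b$ and $b_0$. Since $\norm{(h^0(s)-1)P}\le(2N)^{-1/2}$, we have
\[\norm{Ph^0(s)-h^0(s)P}\le\sqrt{2/N},\qquad s\in G.\]

Fix $\eta>0$. Let $Z\neq\emptyset$ be a finite set as in Lemma \ref{lem:K}(2), valid for all pairs in $S\times S$. Take $v\in W$ with $d(v+Z,Z)\ge\ep$, and put
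\[U(s)=\exp\big(i\pi\min\{1,d(s,Z)/\ep\}P\big),\qquad h(s)=U(s)h^0(s)U(s)^*.\]
Then $h$ is a field, because its Lipschitz constant is at most $\frac12+\frac\pi\ep\sqrt{2/N}\le1$. On $Z$ we have $h=h^0$ and $h(v+\cdot)=Uh^0(v+\cdot)U^*$.

Choose Hilbert space vectors $\zeta_s$ with $\pr{\zeta_s}{\zeta_t}=\pr b{K_h(s,t)b}$. Then $\norm{\zeta_s}^2\le\La$, and $\norm{\zeta_s-\zeta_{v+s}}\le1/4$ by \eqref{e:K}. For $x,y\in S$, up to errors of at most $\eta$,
\begin{align*}
\pr{\zeta_x}{\zeta_y}&\approx\frac1N\sum_jK_{h_j}(x,y)=0\qquad(x\ne y),\\
\pr{\zeta_{v+x}}{\zeta_{v+y}}&\approx\pr{b_0}{K_{h^0(v+\cdot)}(x,y)b_0}=\psi(y-x).
\end{align*}
The expression $(\sum T_{xy}\pr{\xi_x}{\xi_y})^{1/2}$ is a seminorm on families $(\xi_x)_{x\in S}$, bounded by the $\ell^2$ norm. Apply the triangle inequality to $\zeta_{v+x}=\zeta_x+(\zeta_{v+x}-\zeta_x)$. This gives \eqref{e:orth} up to an error that tends to $0$ with $\eta$.
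\end{proof}

\subsection{Volumes and nuclearity}
Volume ratios of sections and the geometry of numbers were used to detect nuclearity by Banaszczyk \cite{Ba91,Ba93}, and we follow that approach. Write $B_p=\{p\le1\}$. We need two classical facts.
\begin{itemize}
\item (Minkowski--Hlawka, \cite[Chapter VI]{Ca}.) For a symmetric convex body $B\subseteq\R^n$ there is a lattice of covolume at most $2\vol B$ that meets $B$ only at $0$.
\item (Hensley, \cite{He}.) If $X$ is a nonzero linear functional of a uniform random point of a symmetric convex body, then its density $f$ is even and log-concave, and $f(0)^2\,\E X^2\le1/2$.
\end{itemize}

\begin{prop}\label{prop:vol}
Suppose that $G$ has the enveloping property. For every continuous seminorm $p$ there are a continuous seminorm $q\ge p$ and $C>0$ such that
\[\left(\frac{\vol(B_q\cap E)}{\vol(B_p\cap E)}\right)^{1/n}\le\frac C{\sqrt n}\]
for all $n\ge1$ and all $n$-dimensional subspaces $E$ on which $p$ is a norm.
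\end{prop}
\begin{proof}
Take $\psi,\La,\rho$ from Proposition \ref{prop:orth}, and choose $q\ge p$ with $\re\psi\ge7/8$ on $B_q$. Identify $E$ with $\R^n$ so that a uniform random point $x$ of $B_q\cap E$ has identity covariance. Then $|x|^2\le2n$ with probability at least $1/2$. The Euclidean unit ball has volume at most $(2\pi e/n)^{n/2}$, so
\begin{equation}\label{e:volq}
\vol(B_q\cap E)\le2(4\pi e)^{n/2}.
\end{equation}

By Bochner's theorem, $\psi(y)=\int e^{i\pr uy}d\mu(u)$ on $E$, for a probability measure $\mu$. Let $B=\{u:|u|^2\le8\}$, so that $\vol B\le(16\pi e/n)^{n/2}$. If $u\notin B$ and $f$ is the density of $\pr ux$, integration by parts and Hensley's inequality give $|\E\cos\pr ux|\le2f(0)\le1/2$. Hence
\[7/8\le\E\re\psi(x)\le\mu(B)+\tfrac12(1-\mu(B)),\]
that is, $\mu(B)\ge3/4$.

Let $\Gamma$ be a lattice of covolume at most $2\rho^n\vol(B_p\cap E)$ that meets $\rho B_p$ only at $0$. Let $\mathbb T$ be its dual torus, a quotient of $\R^n$, with normalized Haar measure. The image of $B$ in $\mathbb T$ is compact, and its measure $m$ satisfies
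\[m\le2\rho^n\vol(B_p\cap E)\,(2\pi)^{-n}\vol B.\]
Let $g:\mathbb T\to[0,1]$ be continuous and equal to $1$ on this image. Apply \eqref{e:orth} to a box $S\subseteq\Gamma$ and to the Toeplitz matrix $T_{yy'}=\int_{\mathbb T}g(u)e^{-i\pr u{y'-y}}du$, which satisfies $0\le T\le1$ and $\tr T=|S|\int_{\mathbb T}g$. The number $|S|^{-1}\sum T_{yy'}\psi(y'-y)$ is the $\mu$-integral of a Fej\'er mean of $g$. As the box grows, it tends to $\int g\,d\mu\ge3/4$. Therefore $\sqrt{3/4}\le(\La\int_{\mathbb T}g)^{1/2}+1/4$. Taking the infimum over $g$ we get $\La m\ge1/4$. Together with \eqref{e:volq}, this gives
\[\frac{\vol(B_q\cap E)}{\vol(B_p\cap E)}\le16\La\left(\frac{4e\rho}{\sqrt n}\right)^n.\qedhere\]
\end{proof}

\begin{thm}\label{thm:lcs}
The additive group of a metrizable locally convex space has the enveloping property if and only if the space is nuclear.
\end{thm}
\begin{proof}
Sufficiency follows from Proposition \ref{prop:nuc} and Theorem \ref{thm:small}. Conversely, let $G$ have the enveloping property. We may assume that it has infinite dimension. Given $p$, apply Proposition \ref{prop:vol} eight times and multiply the ratios. We obtain $q\ge p$ for which that estimate holds with $Cn^{-4}$ on the right.

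Define recursively
\[c_i=\sup\{p(x):\ x\in B_q,\ \ell_1(x)=\dots=\ell_{i-1}(x)=0\}.\]
As long as $c_i>0$, choose $x_i$ in this set with $p(x_i)\ge c_i/2$, and a linear functional $\ell_i$ with $|\ell_i|\le p$ and $\ell_i(x_i)=p(x_i)$. Suppose that $c_n>0$, and let $E$ be the span of $x_1,\dots,x_n$. The matrix $(\ell_i(x_j))$ is triangular, with diagonal entries at least $c_n/2$. So $p$ is a norm on $E$, and $(\ell_1,\dots,\ell_n)$ are coordinates on $E$. In these coordinates $B_p\cap E\subseteq[-1,1]^n$. On the other hand $B_q\cap E$ contains the convex hull of the $\pm x_j$, whose volume is at least $2^n(c_n/2)^n/n!$. Hence $c_n\le2Cn^{-3}$.

Let $J:G_q\to G_p$ be the canonical map between the associated normed spaces. It has norm $c_n$ on a closed subspace of codimension less than $n$. By Auerbach's lemma this subspace is the range of a projection of norm at most $2n$. So $J$ is within $2nc_n=O(n^{-2})$ of an operator of rank less than $n$. An operator with summable approximation numbers is nuclear \cite[Section 8.4]{Pi}. Thus $J$ is nuclear, and so is $G$.
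\end{proof}

For example, the additive group of $C^k(S^1)$, $0\le k\le\infty$, has the enveloping property exactly when $k=\infty$.

\section{Morita enveloping actions: the Banach--Lie case}\label{sec:lie}

We finish with an obstruction that appears on commutative algebras and passes to larger groups. It comes from a Hamming cube, placed in the group so that the points of each coset of a code are joined only by chains that leave a prescribed finite region. We begin with the cube, then we place it in the Lie algebra, and finally we prove the theorem.

\subsection{Two lemmas on the Hamming cube}
For a finite set $P$ and $x\in\Ft^P$, let $w(x)$ be the proportion of nonzero coordinates of $x$. For $k\ge1$ put $P_k=\Ft^k$ and $Q=\Ft^{P_k}$. Define the linear map $\partial:Q\to\Ft^{P_k^4}$ by
\[(\partial x)(v_0,v_1,v_2,v_3)=\sum_{I\subseteq\{1,2,3\}}x\Big(v_0+\sum_{i\in I}v_i\Big),\]
and let $C=\ker\partial$. This is the test for quadratic polynomials of \cite{AKKLR}. The use of Fourier analysis on a cube modulo a code, as in Lemma \ref{lem:four}, is inspired by \cite{KN}.

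\begin{lem}\label{lem:code}
We have $|C|\ge2^{k(k-1)/2}$ and $w(\partial x)\le8w(x)$. If $w(x)\le1/14$, then $w(\partial x)\ge4w(x)$.
\end{lem}
\begin{proof}
The products of two distinct coordinate functions on $P_k$ are linearly independent elements of $C$. For random $v_0,\dots,v_3$, the eight points in the definition of $\partial$ are uniform and pairwise independent. So at least one of them lies in the support of $x$ with probability at most $8w(x)$. Exactly one does with probability at least $8w(x)(1-7w(x))$.
\end{proof}

\begin{lem}\label{lem:four}
Let $\La\ge1$ and $0<\theta<1/2$. If $k$ is large enough, there are no Hilbert space vectors $(\xi_x)_{x\in Q}$ such that
\begin{enumerate}
\item $\norm{\xi_x}^2\le\La$ for all $x$;
\item $\re\pr{\xi_x}{\xi_y}\ge1/2$ whenever $w(x+y)\le2\theta$;
\item $|\pr{\xi_x}{\xi_{x+c}}|\le1/|C|$ for all $x\in Q$ and $0\ne c\in C$.
\end{enumerate}
\end{lem}
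\begin{proof}
Suppose there are such vectors. For $S\subseteq P_k$ let $\chi_S$ be the corresponding character of $Q$, and put $\hat\xi(S)=\E_x\chi_S(x)\xi_x$. Let $z\in Q$ have independent coordinates, each equal to $1$ with probability $\theta$. By Chebyshev's inequality, $w(z)>2\theta$ with probability at most $1/(\theta2^k)$. So for large $k$,
\[\sum_S(1-2\theta)^{|S|}\norm{\hat\xi(S)}^2=\E_{x,z}\pr{\xi_x}{\xi_{x+z}}\ge1/3.\]
Fix $m$ with $\La(1-2\theta)^m\le1/6$. Parseval's identity gives $\sum_{|S|\le m}\norm{\hat\xi(S)}^2\ge1/6$. On the other hand, (1) and (3) imply
\[\norm{\hat\xi(S)}^2\le\E_x\norm{\E_{c\in C}\,\chi_S(x+c)\xi_{x+c}}^2\le(\La+1)/|C|.\]
Thus $1/6\le(\La+1)2^{(k+1)m-k(k-1)/2}$, which is false for large $k$.
\end{proof}

\subsection{Cubes in the Lie algebra}
Let $L$ be a Banach--Lie group with Lie algebra $\fl$. Choose $R>0$ so that $\exp$ maps the open ball of radius $3R$ diffeomorphically onto a neighborhood of $e$. Denote the inverse by $\log$, and put $|g|=\norm{\log g}$. The derivative of $b\mapsto\log(\exp(-a)\exp b)-b$ is continuous in $(a,b)$ and vanishes at the origin. By the mean value inequality,
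\begin{equation}\label{e:bch}
\norm{\log(\exp(-a)\exp b)-(b-a)}\le\kappa(\ep)\norm{b-a}\qquad(\norm a,\norm b\le\ep),
\end{equation}
where $\kappa(\ep)\to0$ as $\ep\to0$. We take $R$ so small that \eqref{e:bch} holds with $\ep=R$ and $\kappa(R)\le1/6$, and that $\norm{\operatorname{Ad}g}\le2$ for $|g|\le R$. Then, for $|g|,|g'|\le R$,
\begin{equation}\label{e:len}
\begin{gathered}
\tfrac12\norm{\log g-\log g'}\le|g^{-1}g'|\le2\norm{\log g-\log g'},\\
|gg'|\le2(|g|+|g'|),\qquad|g^{-1}g'g|\le2|g'|,\qquad|g^{-1}|=|g|.
\end{gathered}
\end{equation}

Let $H\subseteq L$ be a subgroup whose closure is not locally compact, and put $\fh=\{a\in\fl:\exp a\in H\}$. We use Dvoretzky's theorem \cite{Dv}: for each $n$ there is $N$ such that every $N$-dimensional normed space has an $n$-dimensional subspace that is $2$-isomorphic to a Euclidean space.

\begin{lem}\label{lem:cube}
Let $0<r\le R/3$, and let $P$ and $E\subseteq\fl$ be finite sets. There is a map $x\mapsto a_x$ from $\Ft^P$ to $\fh$ such that $a_0=0$ and, for all $x,y$ and all $u\in E$,
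\[r\sqrt{w(x+y)}\le\norm{a_x-a_y}\le3r\sqrt{w(x+y)},\qquad\norm{a_x-a_y}\le3\norm{a_x-a_y-u}.\]
\end{lem}
\begin{proof}
Let $Y\subseteq\fl$ be any closed subspace of finite codimension.

We first show that for each $\tau>0$ there are $v\in\fh$ and a unit vector $y\in Y$ with $0<\norm v<\tau$ and $\norm{y-v/\norm v}<\tau$. For small $\ep$, the set $\{a\in\fh:\norm a<\ep\}$ is not totally bounded, since otherwise the closure of $H$ would be locally compact. So it contains an infinite separated sequence. As $\fl/Y$ has finite dimension, two distinct terms $a,b$ satisfy $\dist(b-a,Y)\le\ep\norm{b-a}$. By \eqref{e:bch}, $v=\log(\exp(-a)\exp b)$ works when $\ep$ is small enough.

Next we show that, given $N$ and $\ep>0$, there is an $N$-dimensional subspace $Y_0\subseteq Y$ whose ball of radius $R$ lies within $\ep$ of $\fh$. Choose successively pairs $v_i,y_i$ as above, with $y_i\in Y\cap\ker\ell_1\cap\dots\cap\ker\ell_{i-1}$, and functionals $\ell_i$ of norm one with $\ell_i(y_i)=1$. If $z=\sum_{i\le N}c_iy_i$, induction gives $|c_i|\le2^{i-1}\norm z$. In particular the $y_i$ are independent; let $Y_0$ be their span. Suppose that $\norm z\le R$. Given a positive integer $m$, let $n_i$ be the integer obtained by rounding $c_i/(m\norm{v_i})$ towards zero. Then
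\[\sum\norm{n_iv_i}\le2^NR/m,\qquad\Big\|m\sum n_iv_i-z\Big\|\le(Nm+2^NR)\tau.\]
The element $g=\prod_i\exp(n_iv_i)$ lies in $H$. Differentiability of the $N$-fold product at the identity gives $\log g=\sum n_iv_i+o(1/m)$, with an error bound independent of $z$ and $\tau$. Since $m\log g\in\fh$, it suffices to take $m$ large and then $\tau$ small.

Now choose a norming functional for each $u\in E$, and let $Y$ be the intersection of their kernels. For $z\in Y$ and $u\in E$ we have $\norm u\le\norm{z-u}$, so $\norm z\le2\norm{z-u}$. Give $\R^P$ the $L^2$ norm of the uniform probability measure, and put $\ep=r/(16\sqrt{|P|})$. For large $N$, Dvoretzky's theorem gives a linear map $J:\R^P\to Y_0$ with $\frac65r\norm x_2\le\norm{Jx}\le\frac{12}5r\norm x_2$. Identify $\Ft^P$ with $\{0,1\}^P$, so that $\norm{x-y}_2^2=w(x+y)$. Choose $a_x\in\fh$ within $\ep$ of $Jx$, with $a_0=0$. With $z=J(x-y)$ we have $\norm{a_x-a_y-z}\le\norm z/8$. This gives the first two inequalities, and also $\norm{a_x-a_y-u}\ge\frac38\norm z\ge\frac13\norm{a_x-a_y}$.
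\end{proof}

\subsection{The obstruction}
\begin{thm}\label{thm:lie}
Let $H$ be a subgroup of a Banach--Lie group whose closure is not locally compact. Let $G$ be a topological group that contains $H$ as a topological subgroup. Then some partial action of $G$ on a commutative $C^*$-algebra has no Morita enveloping action. If $G$ is separable, the algebra can be taken separable.
\end{thm}
\begin{proof}
Put $r=R/100$, $\delta=10^{-4}r$ and $V=\{g\in H:|g|<\delta\}$. By the Birkhoff--Kakutani construction, there is a continuous left invariant pseudometric $d$ on $G$ with $\{g\in H:d(e,g)<3\}\subseteq V$. Suppose that $\al^d_{\rm com}$ has a Morita enveloping action.

The spectrum of $\mU$ is the space of scalar fields, and that of $A$ is $\{h:h(e)>0\}$. The subset $\{h:h(e)=1\}$ is compact. Sums and positive multiples of positive definite functions are positive definite. So Theorem \ref{thm:main} gives a continuous positive definite function $\vp$ of $\al^d_{\rm com}$ with $\vp(e)\ge1$ on this subset. Let $\La=\norm{\vp(e)}$. Choose $\theta\in(0,1/2)$ such that $\norm{\vp(g)-\vp(e)}\le1/2$ for all $g\in H$ with $|g|\le80r\sqrt{2\theta}$. Then fix $k$ as in Lemma \ref{lem:four}. We shall produce vectors that contradict that lemma.

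\emph{The configuration.} Let $(a_x)_{x\in Q}$ be given by Lemma \ref{lem:cube} with $P=P_k$ and $E=\emptyset$, and put $q_x=\exp a_x$. Let $Z\subseteq G$ be a finite set as in Lemma \ref{lem:K}(3), valid for $\eta=1/|C|$ and for all $t=q_x^{-1}q_y$. For each point of $Z$ at $d$-distance less than $1$ from $H$, choose a point of $H$ at distance less than $1$ from it. Call the set of chosen points $Z'$. Let $E$ consist of the logarithms of those elements $q_xuq_y^{-1}$, with $x,y\in Q$ and $u\in Z'$, that satisfy $|q_xuq_y^{-1}|\le R$. Let $(b_z)$ be given by Lemma \ref{lem:cube} for $P=P_k^4$ and this set $E$. Put
\[g_x=\exp b_{\partial x},\qquad s_x=g_xq_x\in H,\qquad h(s)=\max\{0,\,1-\min_xd(s,s_x)\}.\]
Choose vectors $\xi_x$ with $\pr{\xi_x}{\xi_y}=K_h(s_x,s_y)$. They satisfy (1) of Lemma \ref{lem:four}, and $\norm{\xi_x}^2\ge1$ because $h(s_x)=1$.

\emph{Condition (2).} We have
\begin{equation}\label{e:s}
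s_x^{-1}s_y=(q_x^{-1}g_x^{-1}g_yq_x)(q_x^{-1}q_y).
\end{equation}
By \eqref{e:len} and Lemma \ref{lem:code}, $|q_x^{-1}q_y|\le6r\sqrt{w(x+y)}$ and $|g_x^{-1}g_y|\le17r\sqrt{w(x+y)}$. Hence $|s_x^{-1}s_y|\le80r\sqrt{w(x+y)}$. Now (2) follows from \eqref{e:K} and the choice of $\theta$.

\emph{Condition (3).} Let $c\in C$, and suppose that $|\pr{\xi_x}{\xi_{x+c}}|\ge1/|C|$. We must show that $c=0$. Since $g_{x+c}=g_x$, we have $s_x^{-1}s_{x+c}=q_x^{-1}q_{x+c}$. So there is a chain $u_0,\dots,u_n$ in $Z$, with $n\geq1$, from $e$ to this element, such that $h(s_xu_i)>0$ for all $i$. Choose $x_i\in Q$ with $d(s_xu_i,s_{x_i})<1$, taking $x_0=x$ and $x_n=x+c$. By the choice of $d$ and $Z'$,
\[s_{x_{i-1}}^{-1}s_{x_i}\in V,\qquad s_x^{-1}s_{x_i}\in Z'V.\]

Let $y=x_i$, and write $s_x^{-1}s_y=uv$ with $u\in Z'$ and $v\in V$. Then $g_x^{-1}g_y=u'v'$, where $u'=q_xuq_y^{-1}$ and $v'=q_yvq_y^{-1}$. We have $|v'|\le2\delta$ and $|g_x^{-1}g_y|\le6r$. So $|u'|\le R$, which means that $\log u'\in E$, and $\norm{\log(g_x^{-1}g_y)-\log u'}\le4\delta$. Put $z=b_{\partial y}-b_{\partial x}$. By Lemma \ref{lem:cube} and \eqref{e:bch},
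\[\norm z\le3\norm{z-\log u'}\le3\big(4\delta+\norm z/6\big).\]
Therefore $\norm{b_{\partial x_i}-b_{\partial x}}\le24\delta$, and
\begin{equation}\label{e:syn}
w(\partial(x+x_i))\le(24\delta/r)^2<1/100.
\end{equation}
It also follows that $|g_{x_{i-1}}^{-1}g_{x_i}|\le96\delta$. By \eqref{e:s} and \eqref{e:len}, $|q_{x_{i-1}}^{-1}q_{x_i}|\le2(192\delta+\delta)$, whence
\begin{equation}\label{e:step}
w(x_{i-1}+x_i)\le(772\delta/r)^2<1/100.
\end{equation}

We claim that $w(x+x_i)\le1/100$ for all $i$. This is clear for $i=0$. If it holds for $i-1$, then $w(x+x_i)\le1/50$ by \eqref{e:step}. Lemma \ref{lem:code} and \eqref{e:syn} then give $w(x+x_i)\le1/400$, which proves the claim. In particular $w(c)\le1/100$, so $4w(c)\le w(\partial c)=0$ and $c=0$. Thus (3) holds, and we have contradicted Lemma \ref{lem:four}.
\end{proof}

\begin{cor}\label{cor:lie}
For a subgroup $G$ of a Banach--Lie group, the following are equivalent:
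\begin{enumerate}
\item $G$ has the enveloping property.
\item Every partial action of $G$ on a commutative $C^*$-algebra has a Morita enveloping action.
\item The closure of $G$ is locally compact.
\item $G$ has small positive definite functions.
\end{enumerate}
In particular, a Banach--Lie group has the enveloping property if and only if it has finite dimension.
\end{cor}
\begin{proof}
Clearly (1) implies (2). The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ are Theorem \ref{thm:lie}, Example \ref{ex:small} and Theorem \ref{thm:small}.
\end{proof}

\begin{ex}
Theorem \ref{thm:lie} applies to every group that contains a Banach space of infinite dimension as a topological subgroup. One such group is the unitary group of $\ell^2$ with the strong topology, in which real $\ell^2$ embeds through the cyclic representation of $e^{-\norm x^2}$. Another is the homeomorphism group of a compact manifold $M$ of dimension $n\ge2$. To see this, embed $S^1\times D^{n-1}$ in $M$ and take the maps $(z,y)\mapsto(e^{if(y)}z,y)$, where $f$ is real, continuous and zero on the boundary of the disc. So these Polish groups have partial actions on separable commutative $C^*$-algebras with no Morita enveloping action.
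\end{ex}

\end{document}
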